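\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hypotheses}[equation]{Hypotheses}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\let\epsilon\varepsilon
\DeclareMathOperator{\CMod}{CM}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Pic}{Pic}
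\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\title{Gluing Hilbert $C^*$-modules over arbitrary closed covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crisp proved that Hilbert modules over a $C^*$-algebra can be glued along every locally finite closed cover of the primitive ideal space. We show that a closed cover with at most $\aleph_1$ members has this gluing property if and only if every compact set is covered by finitely many of its members. The condition is sufficient for covers of any size, and it ceases to be necessary at $\aleph_2$. These are theorems of ZFC. For separable $C^*$-algebras the continuum hypothesis makes the condition necessary and sufficient for all closed covers. Some such hypothesis is unavoidable: we exhibit a closed cover of $[0,1]$ for which the gluing property is independent of ZFC.
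\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{Crisp-gluing} Crisp proved that a Hilbert module over a $C^*$-algebra $A$ can be specified locally on the primitive ideal space. Given a closed cover $(F_i)_{i\in I}$ of $\Prim A$, a \emph{gluing datum} consists of a Hilbert module over each quotient $A|_{F_i}$, together with compatible unitary identifications over the sets $F_i\cap F_j$. Crisp's theorem says that if the cover is locally finite, then restriction is an equivalence from Hilbert $A$-modules to gluing data. It extends a construction that Raeburn \cite{Raeburn} used to compute the Picard group of a continuous-trace algebra.

The purpose of this paper is to find out which closed covers have this \emph{gluing property}. Call a cover \emph{compact-covering} if every compact subset of $\Prim A$ lies in a finite union of its members. This is the counterpart of the finiteness condition that defines fpqc coverings in algebraic geometry (see \cite{Vistoli}). We prove that every compact-covering closed cover has the gluing property, and that among covers with at most $\aleph_1$ members no others do. Nothing is assumed about $A$.

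One would naturally like to remove the bound $\aleph_1$. We prove that this is impossible, by constructing a cover with $\aleph_2$ members that has the gluing property and is not compact-covering. The algebra in that example is not separable, and for separable algebras the outcome depends on set theory. Under the continuum hypothesis our criterion decides every closed cover. Under the open colouring axiom together with Martin's axiom, on the other hand, the criterion fails for \emph{every} separable algebra that has a closed cover which is not compact-covering.

The closest earlier result is \cite[Theorem 2.8]{Crisp-gluing}, and we know of no earlier converse to it. Its proof uses the Haagerup tensor product and the descent techniques of \cite{Crisp-descent}; see also \cite{Crisp-base} for descent along proper maps of locally compact Hausdorff spaces. That proof starts from the embedding of $A$ in the $c_0$-direct sum of the algebras $A|_{F_i}$, which is not available for general covers. We use instead a Chinese remainder argument, which makes the sufficiency of our condition quite short and reproves Crisp's theorem along the way. Gluing data over directed covers are inverse systems of the kind that appear in Phillips's work on pro-$C^*$-algebras \cite{Phillips}.

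Most of the work goes into the converse and the examples. Both rest on a connection between gluing data and the \emph{coherent families} of set theory, and we borrow several ideas from that subject. Nontrivial coherent families are built by recursions of length $\omega_1$ in \cite{MP} and \cite{VV}, among many other places. With two-valued functions such recursions can require extra axioms, as discussed in \cite{VV}. We avoid these by using a new coordinate at each step, in the spirit of the large free coefficient modules in Mitchell's theorem on derived limits (see \cite{Mitchell,Bergfalk}). Our use of the open colouring axiom adapts to Banach spaces an argument of Todorcevic \cite[Chapter 8]{Todorcevic}; see also \cite{DSV} and \cite{Farah}. A comparable independence result, concerning $C^*$-embedded subspaces of $\beta\N\setminus\N$, is proved in \cite{vDKvM}.

Section \ref{sec:basic} contains the definitions and the statements of our three theorems. In Section \ref{sec:technical} we describe gluing data as modules of vector fields, and split the gluing property into two conditions on sections. The criterion, Theorem \ref{thm:main}, is proved in Section \ref{sec:gluing}, and the examples are constructed in Section \ref{sec:large}. Section \ref{sec:Picard} records the consequences for Morita equivalences and Picard groups.

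\section{Closed covers and gluing data}\label{sec:basic}

\begin{hypotheses}\label{hyp}
We fix a $C^*$-algebra $A$, write $T=\Prim A$, and let $\fF=(F_i)_{i\in I}$ be any family of closed subsets of $T$ whose union is $T$. We put $F_{ij}=F_i\cap F_j$ and $F_{ijk}=F_{ij}\cap F_k$. The letter $S$ always denotes a finite subset of $I$, and we put
\[
F^S\coloneqq\bigcup_{i\in S}F_i,\qquad J^S\coloneqq\bigcap_{t\in F^S}t,
\]
an empty intersection of ideals being $A$.
\end{hypotheses}

Hilbert modules are right modules, and they need not be countably generated. Compact sets need not be closed or Hausdorff. Given vectors $v_\lambda$ in normed spaces, we say that $v_\lambda\to0$ \emph{on} a set $L$ if for each $\epsilon>0$ only finitely many $\lambda\in L$ have $\|v_\lambda\|>\epsilon$.

If $F\subseteq T$ is closed, with corresponding ideal $J$, and if $X$ is a Hilbert $A$-module, then $X|_F\coloneqq X/XJ$ is a Hilbert module over $A|_F\coloneqq A/J$; see \cite[Proposition 3.25]{RW}. We write $x|_F$ and $\alpha|_F$ for the images of an element and of an adjointable map. The next definition is that of \cite[Section 2]{Crisp-gluing}, with local finiteness omitted.

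\begin{definition}\label{def:Glue}
A \emph{gluing datum} $Z$ consists of Hilbert $A|_{F_i}$-modules $Z_i$, for $i\in I$, and unitaries $\zeta_{ij}:Z_j|_{F_{ij}}\to Z_i|_{F_{ij}}$ such that $\zeta_{ij}\zeta_{jk}=\zeta_{ik}$ over $F_{ijk}$. A \emph{morphism} $Z\to W$ is a uniformly bounded family of adjointable maps $\alpha_i:Z_i\to W_i$ that intertwine the gluing unitaries over each $F_{ij}$. With the supremum norm and the componentwise adjoint we obtain a $C^*$-category $\Glue(A,\fF)$.

Let $\CMod(A)$ be the $C^*$-category of Hilbert $A$-modules and adjointable maps. Restriction defines a $*$-functor
\[
\cP:\CMod(A)\to\Glue(A,\fF),\qquad \cP X\coloneqq(X|_{F_i})_{i\in I},
\]
the gluing unitaries being the canonical ones. We say that $\fF$ has the \emph{gluing property} if $\cP$ is an equivalence of categories.
\end{definition}

We shall see in Lemma \ref{lem:criterion} that such an equivalence is automatically \emph{unitary}: it has an inverse $*$-functor, up to unitary natural isomorphisms.

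\begin{definition}\label{def:cc}
The cover $\fF$ is \emph{compact-covering} if every compact subset of $T$ is contained in some $F^S$. The \emph{cofinality} $\cof\fF$ is the least cardinality of a set $I'\subseteq I$ such that each $F_i$ is contained in $F^S$ for some finite $S\subseteq I'$.
\end{definition}

The cofinality is at most the number of distinct members of $\fF$. Since $T$ is locally compact, $\fF$ is compact-covering exactly when each point has a neighbourhood of the form $F^S$. Thus locally finite covers are compact-covering, and so are covers whose interiors cover $T$. An example of the second kind is the cover of the ordinal space $\omega_1$ by the intervals $[0,\alpha]$, which has no locally finite refinement.

\begin{theorem}\label{thm:main}
Let $A$ be a $C^*$-algebra and let $\fF$ be a closed cover of $\Prim A$.
\begin{enumerate}[\rm(a)]
\item If $\fF$ is compact-covering, then $\cP$ is a unitary equivalence of $C^*$-categories.
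\item If $\cof\fF\le\aleph_1$ and $\cP$ is an equivalence, then $\fF$ is compact-covering.
\item If $\cof\fF\le\aleph_0$ and $\cP$ is full, then $\fF$ is compact-covering.
\end{enumerate}
\end{theorem}

The bound in part (b) is the best possible:

\begin{theorem}\label{thm:sharp}
Let $A$ be a unital $C^*$-algebra with $\aleph_2$ pairwise orthogonal nonzero ideals; for instance, the unitisation of $c_0(\omega_2)$. Then $\Prim A$ has a closed cover with $\aleph_2$ members that has the gluing property and is not compact-covering.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:sharp} are proved in ZFC. Our third theorem involves the continuum hypothesis (CH), and the axioms $\OCA$ and $\MA$ that are recalled in Section \ref{subsec:OCA}.

\begin{theorem}\label{thm:separable}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}[\rm(a)]
\item Every closed cover of $T$ has the gluing property if and only if each point of $T$ has a neighbourhood contained in the closure of a finite set. In that case every closed cover is compact-covering.
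\item Assume \textup{CH}. A closed cover of $T$ has the gluing property if and only if it is compact-covering.
\item Assume $\OCA$ and $\MA$. Unless $T$ is as in part \textup{(a)}, it has a closed cover that has the gluing property and is not compact-covering.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:interval}
The cover in part (c) is explicit. For $A=C[0,1]$ one can take the sets
\[
[0,1]\setminus\bigcup_{n\notin L}\Big(\frac1{n+1},\frac1n\Big),\qquad\text{where } L\subseteq\N=\{1,2,\dots\}\text{ and }\sum_{n\in L}\frac1n<\infty.
\]
This cover has no finite subcover, so under CH it does not have the gluing property. Under $\OCA$ and $\MA$ it does, by Lemmas \ref{lem:reduction} and \ref{lem:OCA}. Thus, if ZFC is consistent, it does not decide whether continuous fields of Hilbert spaces can be glued along this cover.
\end{example}

\section{Some preliminaries on fields and sections}\label{sec:technical}

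\subsection{Gluing data as modules of fields}

Let $X$ be a Hilbert $A$-module. For $t\in T$ put $X(t)\coloneqq X/Xt$, and let $x(t)$ be the image of $x\in X$. If $F\subseteq T$ is closed, with ideal $J$, then
\begin{equation}\label{eq:fields}
\|x|_F\|=\sup_{t\in F}\|x(t)\|,\qquad\text{and}\qquad x|_F=0\iff x=x'a\text{ for some }x'\in X,\ a\in J.
\end{equation}
The first statement is the usual formula for the norm of $\langle x|x\rangle$ in $A/J$, and the second is the Cohen--Hewitt factorisation theorem \cite[Proposition 2.33]{RW}. We may therefore regard $X$ as a module of \emph{fields} $t\mapsto x(t)$, with pointwise operations and the supremum norm. The Hilbert module $X|_F$ is then the set of restrictions of these fields to $F$; in particular that set is complete. The same remarks apply to Hilbert modules over quotients of $A$.

We also recall that for $a\in A$ and $\epsilon>0$ the set $\{t:\|a(t)\|>\epsilon\}$ is open, and the set $\{t:\|a(t)\|\ge\epsilon\}$ is compact \cite[3.3.2, 3.3.7]{Dixmier}.

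Now let $Z$ be a gluing datum. For each $t$, the cocycle identity allows us to identify all of the fibres $Z_i(t)$, for $F_i\ni t$, with a single module $Z(t)$. Each $Z_i$ becomes a module of fields on $F_i$ with values in the $Z(t)$, each $\zeta_{ij}$ becomes an identity map, and we have
\begin{equation}\label{eq:overlap}
Z_i|_{F_{ij}}=Z_j|_{F_{ij}}
\end{equation}
as sets of fields. A morphism $\alpha:Z\to W$ acts pointwise, through adjointable maps $Z(t)\to W(t)$ of norm at most $\|\alpha\|$. We use this description from now on.

The following lemma is a form of the Chinese remainder theorem.

\begin{lemma}\label{lem:CRT}
Let $G_1,\dots,G_n\subseteq F$ be closed subsets of $T$, and let $Y$ be a Hilbert $A|_F$-module. If a field on $G_1\cup\dots\cup G_n$ agrees on each $G_k$ with an element of $Y$, then it agrees on the whole union with an element of $Y$.
\end{lemma}

\begin{proof}
By induction we may take $n=2$. Let $K_1,K_2$ be the ideals corresponding to $G_1,G_2$, and let $y_k\in Y$ agree with the field on $G_k$. The difference $y_1-y_2$ vanishes on $G_1\cap G_2$, whose ideal is $K_1+K_2$. By \eqref{eq:fields} we have $y_1-y_2=y(a_1+a_2)$ with $y\in Y$ and $a_k\in K_k$. The element $y_1-ya_1=y_2+ya_2$ is as required.
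\end{proof}

\subsection{The gluing functor}

\begin{definition}\label{def:G}
A \emph{section} of a gluing datum $Z$ is a bounded field $z$ on $T$ such that $z|_{F_i}\in Z_i$ for every $i$. The sections form a Banach $A$-module $\Gamma(Z)$ in the supremum norm. We let $\cG Z$ be the closed linear span of $\Gamma(Z)A$.
\end{definition}

For every Hilbert $A$-module $X$ we have an isometric inclusion $X\subseteq\cG\cP X$. Consider the following two conditions on $\fF$.
\begin{enumerate}
\item[(G1)] $\cG\cP X=X$ for every Hilbert $A$-module $X$.
\item[(G2)] The restriction map $\Gamma(Z)\to Z_i$ has dense range, for every gluing datum $Z$ and every $i\in I$.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
\begin{enumerate}[\rm(a)]
\item If $\cP$ is full then \textup{(G1)} holds. If $\cP$ is essentially surjective then \textup{(G2)} holds.
\item Suppose that \textup{(G1)} and \textup{(G2)} hold. Then each $\cG Z$ is a Hilbert $A$-module with $(\cG Z)|_{F_i}=Z_i$ for all $i$, and $\cP$ is a unitary equivalence with inverse $\cG$.
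\end{enumerate}
\end{lemma}

\begin{proof}
For part (a), let $z\in\Gamma(\cP X)$. The maps $A|_{F_i}\to X|_{F_i}$, $b\mapsto z|_{F_i}b$, are adjointable with norm at most $\|z\|$, and they form a morphism $\cP A\to\cP X$. If this morphism is $\cP\beta$, then $za=\beta(a)\in X$ for all $a\in A$. This proves the first assertion. For the second, note that $\Gamma(\cP X)\to X|_{F_i}$ is surjective, and that an isomorphism of gluing data induces a bijection on sections.

For part (b), let $z,z'\in\Gamma(Z)$. The pointwise inner product $\langle z|z'\rangle$ is a section of $\cP A$, so (G1) gives $\langle z|z'a\rangle\in A$ for all $a\in A$. Hence the pointwise inner product on $\cG Z$ takes values in $A$. It induces the supremum norm, and so $\cG Z$ is a Hilbert $A$-module. A morphism $\alpha:Z\to W$, acting pointwise, gives a map $\cG\alpha:\cG Z\to\cG W$ with adjoint $\cG(\alpha^*)$. Thus $\cG$ is a $*$-functor.

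The subspace $(\cG Z)|_{F_i}$ of $Z_i$ is complete. It is dense, by (G2) and because $Z_iA=Z_i$. So it equals $Z_i$. The identifications of fields $\cG\cP X=X$ and $\cP\cG Z=Z$ preserve inner products, and they are natural because all morphisms act pointwise.
\end{proof}

\section{Gluing over compact-covering families}\label{sec:gluing}

We continue to assume Hypotheses \ref{hyp}. Call an element $a\in A$ \emph{small} if it vanishes outside some $F^S$. Since primitive ideals are prime, $a$ vanishes outside $F^S$ if and only if $aJ^S=0$. The small elements form a linear subspace of $A$.

\begin{lemma}\label{lem:small}
The cover $\fF$ is compact-covering if and only if the small elements are dense in $A$.
\end{lemma}

\begin{proof}
The elements $(a-\epsilon)_+$, for $a\ge0$ and $\epsilon>0$, span a dense subspace of $A$, and each of them vanishes outside a compact set. This gives one implication. Conversely, if the small elements are dense then each $t\in T$ admits a small $a$ with $a(t)\neq0$. The set where $a$ is nonzero is an open neighbourhood of $t$ contained in some $F^S$, and any compact set is covered by finitely many such neighbourhoods.
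\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Suppose that $\fF$ is compact-covering. We verify (G1) and (G2).

Let $z\in\Gamma(\cP X)$, and let $a\in A$ vanish outside $F^S$. By Lemma \ref{lem:CRT} some $x\in X$ agrees with $z$ on $F^S$, and then $za=xa\in X$. By Lemma \ref{lem:small}, this proves (G1).

Now let $Z$ be a gluing datum. Call a field $v$ on $F^S$ a \emph{section over $S$} if $v|_{F_k}\in Z_k$ for all $k\in S$. Let $v$ be such a field and let $j\in I$. By \eqref{eq:overlap}, $v$ agrees with an element of $Z_j$ on each of the sets $F_{jk}$ with $k\in S$. Lemma \ref{lem:CRT} then shows that
\begin{equation}\label{eq:extend}
\text{some }y_j\in Z_j\text{ agrees with }v\text{ on }F_j\cap F^S.
\end{equation}
In particular $v$ extends to a section over $S\cup\{j\}$.

Take $z\in Z_i$ and a small element $a$, and choose $S\ni i$ such that $a$ vanishes outside $F^S$. In finitely many steps we extend $z$ to a section $v$ over $S$. The field $va$, extended by zero to $T$, is bounded. On each $F_j$ it equals $y_ja$, with $y_j$ as in \eqref{eq:extend}. So it is a section of $Z$, and its restriction to $F_i$ is $za$. Elements of the form $za$ are dense in $Z_i$ by Lemma \ref{lem:small}, and (G2) follows. Lemma \ref{lem:criterion}(b) completes the proof.\hfill\qed

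\begin{remark}\label{rem:symmetric}
When $\fF$ is compact-covering, $\cG Z$ is the closure of the set of sections that vanish outside some $F^S$. One inclusion follows from Lemma \ref{lem:small}. For the other, if $z$ vanishes outside $F^S$ and $(u_\lambda)$ is an approximate unit for $A$, then $\|z-zu_\lambda\|=\max_{i\in S}\|(z-zu_\lambda)|_{F_i}\|\to0$.
\end{remark}

\subsection{Orthogonal families, and the proof of Theorem \ref{thm:main}(c)}

For the rest of Section \ref{sec:gluing} we assume that $\fF$ is \emph{not} compact-covering. We fix $I'\subseteq I$ of cardinality $\cof\fF$, as in Definition \ref{def:cc}. The first step is to find a single orthogonal family in $A$ that witnesses the failure for all $S$ at once.

\begin{lemma}\label{lem:orthogonal}
There are a positive element $e\in A$ and a family $(d_s)_{s\in\Sigma}$ of pairwise orthogonal positive elements of $A$ such that $d_se=d_s$ for all $s$, and such that for each finite $S\subseteq I$ we have $d_sJ^S\ne0$ for infinitely many $s$.
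\end{lemma}

\begin{proof}
By Lemma \ref{lem:small} there are $a\geq0$ and $\epsilon>0$ such that $d=(a-\epsilon)_+$ is not small. Let $e=\min(a/\epsilon,1)$, so that $e$ acts as a unit on $D=\overline{dAd}$. For each $S$ there is $b\in J^S$ with $db\ne0$, and the element $dbb^*d$ shows that $D\cap J^S\neq0$.

Take a maximal family $(d_s)$ of pairwise orthogonal nonzero small positive elements of $D$. If it has the required property, we are done. If not, there is an $S$ for which only finitely many $d_sJ^S$ are nonzero. Each $d_s$ is small, so after enlarging $S$ we have $d_sJ^S=0$ for all $s$. By maximality, no nonzero positive element of the $C^*$-algebra $K=D\cap J^S$ is small.

The subspaces $K\cap J^{S'}=D\cap J^{S\cup S'}$ are nonzero and directed downwards, and their intersection is zero because $\fF$ covers $T$. So $K$ is infinite-dimensional. It therefore contains an infinite sequence of pairwise orthogonal nonzero positive elements. None of them is small, so this sequence has the required property.
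\end{proof}

Fix $e$ and $(d_s)_{s\in\Sigma}$ as in the lemma, and put $D_s=\overline{d_sAd_s}$. These $C^*$-algebras are pairwise orthogonal, and $e$ acts as a unit on each of them. For every finite $S\subseteq I'$ fix a countably infinite set $\Sigma_S\subseteq\Sigma$ of indices $s$ with $d_sJ^S\ne0$, and hence with $D_s\cap J^S\ne0$. For each countable $C\subseteq I'$ define the countable set
\[
\Sigma(C)\coloneqq\bigcup\{\Sigma_S: S\subseteq C\text{ finite}\}.
\]

\begin{lemma}\label{lem:sequence}
Assume \textup{(G1)}, and let $C\subseteq I'$ be countable. There are distinct indices $s_1,s_2,\ldots\in\Sigma(C)$, positive contractions $h_n\in D_{s_n}$, and an index $j\in I'$, such that:
\begin{enumerate}[\rm(a)]
\item for each $i\in C$ we have $h_n|_{F_i}=0$ for all large $n$;
\item $\|h_n|_{F_j}\|$ does not tend to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C$ as the union of finite sets $S_1\subseteq S_2\subseteq\cdots$. Choose distinct $s_n\in\Sigma_{S_n}$, and positive elements $h_n\in D_{s_n}\cap J^{S_n}$ of norm one. Then (a) holds.

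Suppose that $\|h_n|_{F_j}\|\to0$ for every $j\in I'$, and therefore for every $j\in I$. Let $X=\ell^2(\N,A)$ be the standard Hilbert module. Since the $h_n$ are orthogonal, the elements $(h_1,\dots,h_n,0,0,\dots)$ of $X$ have norm one, and their restrictions to each $F_j$ form a Cauchy sequence. Their pointwise limit $z$ is thus a section of $\cP X$. We have $z=ze$, so $z\in X$ by (G1). This is impossible, since the coordinates $h_n$ of $z$ all have norm one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
If $\cP$ is full then (G1) holds. If moreover $I'$ is countable then we can take $C=I'$ in Lemma \ref{lem:sequence}, and its two conclusions contradict each other.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b), begun}

We next construct a supply of gluing data. For an element $w$ of the standard Hilbert module $\ell^2(\omega_1,A)$ we write $w[\gamma]\in A$ for the coordinate at $\gamma<\omega_1$. Only countably many coordinates of $w$ are nonzero. We write $\delta_\gamma a$ for the element with coordinate $a$ at $\gamma$ and zeros elsewhere, and for a closed subspace $B\subseteq A$ we let $\ell^2(\omega_1,B)$ be the closed span of the elements $\delta_\gamma b$ with $b\in B$. Put
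\[
\mathcal B\coloneqq\big\{x=(x_s)_{s\in\Sigma}\ :\ x_s\in\ell^2(\omega_1,D_s),\ \|x_s\|\le1\big\}.
\]
For $x,x'\in\mathcal B$ and a closed set $F\subseteq T$, write $x\sim_Fx'$ if $(x_s-x'_s)|_F\to0$ on $\Sigma$. This is an equivalence relation. If it holds for finitely many closed sets then it holds for every closed subset of their union.

\begin{lemma}\label{lem:trivialise}
Assume \textup{(G1)} and \textup{(G2)}. Let $v^i\in\mathcal B$, for $i\in I$, satisfy $v^i\sim_{F_{ij}}v^j$ for all $i,j$. Then there are $a\in A$ with $\|a-e\|\le\frac12$, and elements $w_s\in\ell^2(\omega_1,A)$ for $s\in\Sigma$, such that for every $i\in I$ we have
\[
(w_s-v^i_sa)|_{F_i}\to0\quad\text{on }\Sigma.
\]
\end{lemma}

\begin{proof}
For each $t\in T$ choose an irreducible representation $H_t$ of $A$ with kernel $t$, and let $A$ act on $H=\bigoplus_tH_t$. We regard elements of $\ell^2(\omega_1,A)$ as operators $H\to\ell^2(\omega_1,H)$. All of the operators below respect the decomposition over $t$, so they are fields on $T$ and can be restricted to subsets.

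Let $q_s$ be the projection onto $\overline{D_sH}$, acting also coordinatewise on $\ell^2(\omega_1,H)$. These projections are pairwise orthogonal. Let $R$ be the closed right ideal of $A$ generated by the $D_s$. For $y\in\ell^2(\omega_1,R)$ we have
\begin{equation}\label{eq:qs}
q_sy\in\ell^2(\omega_1,R)\quad\text{for all }s,\qquad\text{and}\qquad q_sy\to0\text{ on }\Sigma.
\end{equation}
Indeed, both statements are clear for $y=\delta_\gamma db$ with $d\in D_{s'}$ and $b\in A$, and they pass to the closed linear span.

\emph{A Hilbert module for each $x\in\mathcal B$.} Since $x_s=q_sx_sq_s$, the sum $\hat x=\sum_sx_s$ converges strongly to a contraction, and
\[
(1-\hat x^*\hat x)^{1/2}=1-\sum_sc(x_s),\qquad\text{where }\ c(x_s)\coloneqq1-(1-x_s^*x_s)^{1/2}\in D_s.
\]
Consider the following operator, and space of operators, from $H$ to $\ell^2(\omega_1,H)\oplus H\oplus H$:
\[
\xi_x\coloneqq\big(\hat x,\ (1-\hat x^*\hat x)^{1/2},\ 1\big),\qquad Y\coloneqq\ell^2(\omega_1,R)\oplus R\oplus0.
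\]
The space $Y$ is a Hilbert $A$-module, and $\xi_x^*\xi_x=2$. We also have $\xi_x^*Y\subseteq A$, because for $d\in D_s$ and $b\in A$ we have
\[
\hat x^*\delta_\gamma db=x_s[\gamma]^*db\qquad\text{and}\qquad(1-\hat x^*\hat x)^{1/2}db=db-c(x_s)db.
\]
So the formula $\langle u|u'\rangle=u^*u'$ defines an $A$-valued inner product on $X_x\coloneqq\xi_xA+Y$. The third component of $\xi_xb+y$ is $b$, which shows that $X_x$ is norm-closed. Thus $X_x$ is a Hilbert $A$-module. An element $u$ has $\langle u|u\rangle\in t$ exactly when it vanishes on $H_t$, so its description as a field of operators agrees with that of Section \ref{sec:technical}.

\emph{The gluing datum.} Suppose that $x\sim_Fx'$. The functional calculus commutes with restriction and is uniformly continuous on positive contractions, so $(c(x_s)-c(x'_s))|_F\to0$ as well. By orthogonality, the sums
\[
\sum_s(x_s-x'_s)|_F\qquad\text{and}\qquad\sum_s(c(x_s)-c(x'_s))|_F
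\]
converge in norm. As $Y|_F$ is complete, we get $(\xi_x-\xi_{x'})|_F\in Y|_F$, and hence $X_x|_F=X_{x'}|_F$. It follows that the modules $Z_i\coloneqq X_{v^i}|_{F_i}$, with identity maps on the overlaps, form a gluing datum $Z$.

\emph{Choice of a section.} Write a section of $Z$ in components as $z=(z',z'',z''')$. Then $z'''$ is a section of $\cP A$. By \eqref{eq:qs} and the identity $q_s\hat x=x_s$, each $q_sz'$ is a section of $\cP\ell^2(\omega_1,A)$. The maps $z\mapsto z'''$ and $z\mapsto q_sz'$ are contractive and $A$-linear, so (G1) gives
\[
z'''\in A\quad\text{and}\quad q_sz'\in\ell^2(\omega_1,A)\qquad\text{for all }z\in\cG Z.
\]

Let $N=\{z''':z\in\cG Z\}$, a right ideal of $A$. By Lemma \ref{lem:criterion}(b) we have $(\cG Z)|_{F_i}=Z_i$, so $N$ maps onto every $A|_{F_i}$. If $N$ were not dense in $A$, there would be a pure state $\varphi$ with $\varphi(bb^*)=0$ for all $b\in N$ \cite[2.9.5]{Dixmier}. But every pure state factors through some $A|_{F_i}$, and we would get $\varphi=0$. So $N$ is dense.

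Choose $z\in\cG Z$ such that $a\coloneqq z'''$ has $\|a-e\|\le\frac12$, and put $w_s=q_sz'$. For each $i$ there is $y=(y',y'',0)\in Y$ with $z=\xi_{v^i}a+y$ on $F_i$. Then $(w_s-v^i_sa)|_{F_i}=(q_sy')|_{F_i}$, which tends to zero by \eqref{eq:qs}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b), concluded}

Suppose that $|I'|\le\aleph_1$ and that $\cP$ is an equivalence, so that (G1) and (G2) hold. We shall construct a family $(v^i)$ that contradicts Lemma \ref{lem:trivialise}.

List $I'$ as $(i_\alpha)_{\alpha<\omega_1}$, with repetitions allowed. We construct elements $x^\alpha\in\mathcal B$ and an increasing chain of countable sets $I_\alpha\subseteq I'$, for $\alpha<\omega_1$. We shall have $I_0=\emptyset$, $i_\alpha\in I_{\alpha+1}$, and $I_\alpha=\bigcup_{\beta<\alpha}I_\beta$ at limit ordinals, along with the following properties.
\begin{enumerate}[\rm(i)]
\item $x^\alpha_s=0$ for all but countably many $s$, and $x^\alpha_s[\gamma]=0$ whenever $\gamma>\alpha$.
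\item $x^\alpha\sim_{F_i}x^\beta$ whenever $\beta<\alpha$ and $i\in I_{\beta+1}$.
\item For some $j\in I_{\alpha+1}$, the elements $x^\alpha_s[\alpha]|_{F_j}$ do not tend to zero on $\Sigma(I_\alpha)$.
\end{enumerate}

At stage $\alpha$ we are given $I_\beta$ for $\beta\le\alpha$, and $x^\beta$ for $\beta<\alpha$. We first find $y\in\mathcal B$ with countably many nonzero entries, such that $y_s[\gamma]=0$ for $\gamma\ge\alpha$, and such that
\begin{equation}\label{eq:y}
y\sim_{F_i}x^\beta\qquad\text{whenever }\beta<\alpha\text{ and }i\in I_{\beta+1}.
\end{equation}
If $\alpha=0$ take $y=0$, and if $\alpha=\beta+1$ take $y=x^\beta$.

If $\alpha$ is a limit, choose $\alpha_1<\alpha_2<\cdots$ with supremum $\alpha$, and finite sets $S_1\subseteq S_2\subseteq\cdots$ with union $I_\alpha$ and with $S_n\subseteq I_{\alpha_n+1}$. Let $\Delta$ be the countable set of those $s$ for which some $x^{\alpha_n}_s$ is nonzero. By (ii) there are finite sets $\emptyset=\Delta_1\subseteq\Delta_2\subseteq\cdots$, with union $\Delta$, such that
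\[
\big\|(x^{\alpha_n}_s-x^{\alpha_m}_s)|_{F^{S_m}}\big\|<1/n\qquad\text{for }m\le n\text{ and }s\notin\Delta_n.
\]
Put $y_s=x^{\alpha_n}_s$ for $s\in\Delta_{n+1}\setminus\Delta_n$, and $y_s=0$ for $s\notin\Delta$. For $m\le n$ and $s\notin\Delta_n$ the restriction of $y_s-x^{\alpha_m}_s$ to $F^{S_m}$ has norm less than $1/n$. Thus $y\sim_{F_i}x^{\alpha_m}$ for $i\in S_m$. Given $\beta$ and $i$ as in \eqref{eq:y}, choose $m$ with $\alpha_m>\beta$ and $i\in S_m$. Then (ii) yields \eqref{eq:y}.

Having found $y$, apply Lemma \ref{lem:sequence} with $C=I_\alpha$ to obtain $s_n$, $h_n$ and $j$. Define
\[
x^\alpha_{s_n}\coloneqq y_{s_n}(1-h_n)+\delta_\alpha h_n,\qquad x^\alpha_s\coloneqq y_s\ \text{ for all other }s,
\]
and put $I_{\alpha+1}=I_\alpha\cup\{i_\alpha,j\}$. Since $y_{s_n}[\alpha]=0$, we have
\[
\langle x^\alpha_{s_n}|x^\alpha_{s_n}\rangle\le(1-h_n)^2+h_n^2\le1,
\]
and so $x^\alpha\in\mathcal B$. Property (i) is clear. Lemma \ref{lem:sequence}(a) gives $x^\alpha\sim_{F_i}y$ for $i\in I_\alpha$, so (ii) follows from \eqref{eq:y}. Property (iii) follows from Lemma \ref{lem:sequence}(b), because $x^\alpha_{s_n}[\alpha]=h_n$. This completes the recursion.

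For each $i\in I$ choose $\alpha(i)<\omega_1$ such that $F_i\subseteq F^S$ for some finite $S\subseteq I_{\alpha(i)+1}$, and put $v^i=x^{\alpha(i)}$. By (ii) we have $v^i\sim_{F_i}x^\beta$ for all $\beta\ge\alpha(i)$. Comparison with $x^\beta$ for large $\beta$ shows that $v^i\sim_{F_{ij}}v^j$ for all $i,j\in I$, and also that
\begin{equation}\label{eq:vj}
v^j\sim_{F_j}x^\alpha\qquad\text{whenever }j\in I_{\alpha+1}.
\end{equation}
Let $a$ and $(w_s)$ be given by Lemma \ref{lem:trivialise}.

Each $\Sigma(I_\beta)$ is countable, so there is $g(\beta)<\omega_1$ such that $w_s[\gamma]=0$ for all $s\in\Sigma(I_\beta)$ and all $\gamma\ge g(\beta)$. Choose a limit ordinal $\alpha<\omega_1$ with $g(\beta)<\alpha$ for all $\beta<\alpha$. Since $\Sigma(I_\alpha)=\bigcup_{\beta<\alpha}\Sigma(I_\beta)$, we have $w_s[\alpha]=0$ for every $s\in\Sigma(I_\alpha)$.

Let $j$ be as in (iii) for this $\alpha$. By \eqref{eq:vj} and Lemma \ref{lem:trivialise} we have $(w_s-x^\alpha_sa)|_{F_j}\to0$ on $\Sigma$. Taking the coordinate at $\alpha$ gives
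\[
(x^\alpha_s[\alpha]\,a)|_{F_j}\to0\quad\text{on }\Sigma(I_\alpha).
\]
On the other hand, every $h\in D_s$ satisfies $h=ha+h(e-a)$, and hence $\|h|_{F_j}\|\le2\|(ha)|_{F_j}\|$. Therefore $x^\alpha_s[\alpha]|_{F_j}\to0$ on $\Sigma(I_\alpha)$. This contradicts (iii), and Theorem \ref{thm:main} is proved.\hfill\qed

\section{Gluing over large covers}\label{sec:large}

\subsection{Covers and coherent families}

Let $(V_\lambda)_{\lambda\in\Lambda}$ be an infinite family of pairwise disjoint nonempty open subsets of $T$, all contained in one compact set. For $L\subseteq\Lambda$ put
\[
F(L)\coloneqq T\setminus\bigcup_{\lambda\notin L}V_\lambda.
\]
If $\cL$ is a family of subsets of $\Lambda$ with union $\Lambda$, then $\fF_\cL\coloneqq(F(L))_{L\in\cL}$ is a closed cover of $T$. It is not compact-covering unless finitely many members of $\cL$ cover $\Lambda$.

\begin{definition}
The family $\cL$ is \emph{tall} if every infinite subset of $\Lambda$ has infinite intersection with some $L\in\cL$. Given Banach spaces $(E_\lambda)_{\lambda\in\Lambda}$, a \emph{coherent family} on $\cL$ consists of functions $f_L\in\prod_{\lambda\in L}E_\lambda$, for $L\in\cL$, such that $f_L-f_{L'}\to0$ on $L\cap L'$ for all $L,L'\in\cL$. It is \emph{trivial} if there is $f\in\prod_{\lambda\in\Lambda}E_\lambda$ such that $f-f_L\to0$ on $L$ for every $L\in\cL$. None of these functions is required to be bounded.
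\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that $\cL$ is tall, and that every coherent family on $\cL$, in any Banach spaces, is trivial. Then $\fF_\cL$ has the gluing property.
\end{lemma}

\begin{proof}
Let $K_\lambda$ be the ideal of elements of $A$ that vanish outside $V_\lambda$. The ideal corresponding to the closed set $F(\emptyset)$ is the $c_0$-direct sum of the $K_\lambda$. If $y$ is a field whose domain contains $V_\lambda$, let $y^\lambda$ be the field on $T$ that equals $y$ on $V_\lambda$ and is zero elsewhere. Let $Z=(Z_L)_{L\in\cL}$ be a gluing datum, and let $E_\lambda$ be the Banach space of sections of $Z$ that vanish outside $V_\lambda$.

Suppose that $y\in Z_L$ vanishes on $F(\emptyset)$. We claim that
\begin{equation}\label{eq:pieces}
y^\lambda\in E_\lambda\ \text{ for }\lambda\in L,\qquad\text{and}\qquad y^\lambda\to0\text{ on }L.
\end{equation}
By \eqref{eq:fields} we can write $y=y'\sum_\lambda k_\lambda$, with $y'\in Z_L$, $k_\lambda\in K_\lambda$ and $k_\lambda\to0$. This gives the second assertion. For the first, let $L'\in\cL$. If $\lambda\notin L'$ then $y^\lambda$ vanishes on $F(L')$. If $\lambda\in L'$, use \eqref{eq:overlap} to choose $y''\in Z_{L'}$ agreeing with $y'$ on $F(L\cap L')$; then $y^\lambda=y''k_\lambda$ on $F(L')$. This proves \eqref{eq:pieces}. When $Z=\cP X$ we can lift $y'$ to $X$, so in that case $y^\lambda\in X$.

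To prove (G1), let $z\in\Gamma(\cP X)$. After subtracting an element of $X$ we may assume that $z$ vanishes on $F(\emptyset)$. Then each $z^\lambda$ lies in $X$, and $z^\lambda\to0$ on every $L\in\cL$. By tallness $z^\lambda\to0$ on $\Lambda$. So the sum $\sum_\lambda z^\lambda$ converges in $X$, and it equals $z$.

To prove (G2), fix $L_0\in\cL$ and $z\in Z_{L_0}$. For each $L\in\cL$ choose $z_L\in Z_L$ agreeing with $z$ on $F(\emptyset)$, taking $z_{L_0}=z$. For each $\lambda$ choose $L(\lambda)\in\cL$ containing $\lambda$, and put
\[
f_L(\lambda)\coloneqq z_L^\lambda-z_{L(\lambda)}^\lambda\qquad(\lambda\in L).
\]
For any $L,L'\in\cL$, the field $z_L-z_{L'}$ on $F(L\cap L')$ is the restriction of an element of $Z_L$ that vanishes on $F(\emptyset)$. So \eqref{eq:pieces} shows both that $f_L(\lambda)\in E_\lambda$ and that the family $(f_L)$ is coherent. Let $f$ trivialise it.

Define a field $w$ on $T$ to be $z$ on $F(\emptyset)$, and $z_{L(\lambda)}+f(\lambda)$ on $V_\lambda$. For each $L\in\cL$ the sum $u_L=\sum_{\lambda\in L}(f(\lambda)-f_L(\lambda))$ converges in $\Gamma(Z)$, and $w=z_L+u_L$ on $F(L)$. Hence $w|_{F(L)}\in Z_L$. In particular $w$ is bounded on each $F(L)$. If $w$ were unbounded on $T$, there would be distinct $\lambda_n$ with $\|w^{\lambda_n}\|\to\infty$. This is impossible, since by tallness infinitely many $\lambda_n$ would lie in a single $L$. Thus $w$ is a section, and the section $w-u_{L_0}$ restricts to $z$ on $F(L_0)$. Now apply Lemma \ref{lem:criterion}(b).
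\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

The space $T$ is compact, and the orthogonal ideals give disjoint nonempty open sets, which we index by $\Lambda=\N\times\omega_2$. Let $\cL$ consist of the sets
\[
R_n=\{n\}\times\omega_2\quad(n\in\N)\qquad\text{and}\qquad B_\alpha=\N\times\alpha\quad(\alpha<\omega_2).
\]
This family has $\aleph_2$ members. It covers $\Lambda$, and no finite subfamily does. It is tall, since every countable subset of $\Lambda$ lies in some $B_\alpha$. By Lemma \ref{lem:reduction} it remains to trivialise an arbitrary coherent family $(f_L)$.

Let $g$ be the function on $\Lambda$ that equals $f_{R_n}$ on $R_n$, and put $g_\alpha=f_{B_\alpha}-g$ on $B_\alpha$. Then $g_\alpha\to0$ on each $R_n\cap B_\alpha$, so $g_\alpha$ has countable support.

We claim that there is $\gamma<\omega_2$ such that $g_\alpha\to0$ on $B_\alpha\setminus B_\gamma$ for every $\alpha$. If not, we can choose a strictly increasing sequence $(\gamma_\eta)_{\eta<\omega_1}$ in $\omega_2$ such that $g_{\gamma_{\eta+1}}$ does not tend to zero on $B_{\gamma_{\eta+1}}\setminus B_{\gamma_\eta}$. Let $\alpha=\sup_\eta\gamma_\eta<\omega_2$. By coherence, $g_\alpha$ is nonzero somewhere in each of these $\aleph_1$ disjoint sets. This contradicts the countability of its support, and proves the claim.

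Extend $g_\gamma$ by zero and put $f=g+g_\gamma$. On $R_n$ we have $f-f_{R_n}=g_\gamma\to0$. On $B_\alpha$ we have $f-f_{B_\alpha}=g_\gamma-g_\alpha$, which tends to zero on $B_\alpha\cap B_\gamma$ by coherence, and on $B_\alpha\setminus B_\gamma$ by the claim. So the family is trivial.\hfill\qed

\subsection{Summable sets}\label{subsec:OCA}

We use the following two axioms.
\begin{itemize}
\item $\MA$: if a partially ordered set has no uncountable antichain, then for any $\aleph_1$ dense subsets there is a filter that meets all of them.
\item $\OCA$: if the vertex set $X$ of a graph is a separable metrisable space, and its edge relation is open in $X\times X$, then either there is an uncountable set of pairwise adjacent vertices, or $X$ is a countable union of sets containing no edges.
\end{itemize}
Their conjunction is consistent with ZFC, provided that ZFC is consistent; see \cite[Chapter 8]{Todorcevic} and \cite{Velickovic}.

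For $L\subseteq\N$ put $\mu(L)=\sum_{n\in L}1/n$, and let $\cL_{\mathrm{sum}}=\{L:\mu(L)<\infty\}$. This family is tall. It covers $\N$, and no finite subfamily does. We write $L\subseteq^*L'$ if $L\setminus L'$ is finite. The next lemma is well known (cf.~\cite{Bartoszynski}), and we include its short proof.

\begin{lemma}\label{lem:MA}
Assume $\MA$. If $L_\eta\in\cL_{\mathrm{sum}}$ for $\eta<\omega_1$, then there is $L\in\cL_{\mathrm{sum}}$ with $L_\eta\subseteq^*L$ for all $\eta$.
\end{lemma}

\begin{proof}
Take as conditions the sets $P\subseteq\N$ with $\mu(P)<1$, larger sets being stronger. Each $P$ has a finite subset $P_0$ with $\mu(P\setminus P_0)<\frac12(1-\mu(P_0))$, and the union of two conditions with the same $P_0$ is a condition. So antichains are countable. For each $\eta$ the conditions $P$ with $L_\eta\subseteq^*P$ are dense. The union $L$ of a filter meeting all of these dense sets has $\mu(L)\le1$, and is as required.
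\end{proof}

\begin{lemma}\label{lem:OCA}
Assume $\OCA$ and $\MA$. Every coherent family $(f_L)$ on $\cL_{\mathrm{sum}}$, in any Banach spaces $(E_n)_{n\in\N}$, is trivial.
\end{lemma}

\begin{proof}
Write $\cL=\cL_{\mathrm{sum}}$.

\emph{Reduction to countably many values.} We claim that there are separable subspaces $E_n'\subseteq E_n$ such that $\dist(f_L(n),E'_n)\to0$ on $L$, for every $L\in\cL$. Suppose not. Then we can choose $L_\eta\in\cL$ recursively, for $\eta<\omega_1$, so that $\dist(f_{L_\eta}(n),E^\eta_n)$ does not tend to zero on $L_\eta$, where
\[
E^\eta_n\coloneqq\overline{\operatorname{span}}\{f_{L_\theta}(n):\theta<\eta,\ n\in L_\theta\}.
\]
Let $L$ be given by Lemma \ref{lem:MA}. For each $n\in L$ the function $\eta\mapsto\dist(f_L(n),E^\eta_n)$ is non-increasing on $\omega_1$, and hence eventually constant. Fix $\eta$ beyond which all of these countably many functions are constant. For $n\in L\cap L_\eta$ we have
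\[
\dist(f_L(n),E^\eta_n)=\dist(f_L(n),E^{\eta+1}_n)\le\|f_L(n)-f_{L_\eta}(n)\|,
\]
and so $\dist(f_{L_\eta}(n),E^\eta_n)\le2\|f_L(n)-f_{L_\eta}(n)\|$. The right-hand side tends to zero and $L_\eta\subseteq^*L$. This contradicts the choice of $L_\eta$, and proves the claim.

Let $Q_n$ be a countable dense subset of $E'_n$. Changing each $f_L$ by a function that tends to zero affects neither coherence nor triviality, so we may assume that $f_L(n)\in Q_n$ for all $L\in\cL$ and $n\in L$.

\emph{Approximate trivialisations.} Extend each $f_L$ to $\N$ by a dummy value $*$. The map $L\mapsto f_L$ embeds $\cL$ in the product of the countable discrete spaces $Q_n\sqcup\{*\}$, and gives it a separable metrisable topology. Fix $\epsilon>0$, and join $L$ to $L'$ if $\|f_L(n)-f_{L'}(n)\|>\epsilon$ for some $n\in L\cap L'$. This relation is open.

Given distinct $L_\eta\in\cL$ for $\eta<\omega_1$, take $L$ as in Lemma \ref{lem:MA}. For each $\eta$ there is an integer $m$ such that every $n\in L_\eta$ with $n>m$ lies in $L$ and satisfies $\|f_{L_\eta}(n)-f_L(n)\|\le\epsilon/2$. Two distinct indices $\eta$ must share both the integer $m$ and the first $m$ values of $f_{L_\eta}$. The corresponding vertices are not adjacent. So there is no uncountable set of pairwise adjacent vertices, and $\OCA$ gives $\cL=\bigcup_{p\in\N}\cL_p$, where no $\cL_p$ contains an edge.

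There is a $p$ such that every member of $\cL$ is almost contained in a member of $\cL_p$. Otherwise we could pick a counterexample for each $p$, and a member of $\cL$ almost containing all of these would lie in no $\cL_p$. Fix such a $p$. Define $g(n)=f_{L'}(n)$ for some $L'\in\cL_p$ containing $n$, and $g(n)=0$ if there is no such $L'$. Then $\|g(n)-f_{L'}(n)\|\le\epsilon$ whenever $n\in L'\in\cL_p$. By coherence, for every $L\in\cL$ we have $\|g(n)-f_L(n)\|\le2\epsilon$ for all but finitely many $n\in L$.

\emph{Passage to the limit.} For each $k\in\N$ we now have a function $g_k$ such that, for every $L\in\cL$, the inequality $\|g_k(n)-f_L(n)\|\le2^{-k}$ holds for all but finitely many $n\in L$. The set of $n$ with $\|g_k(n)-g_{k+1}(n)\|>2^{1-k}$ has finite intersection with every $L\in\cL$, so by tallness it is finite. Choose $m_1<m_2<\cdots$ with $m_k$ larger than every element of this set. Put $f(n)=g_k(n)$ for $m_k\le n<m_{k+1}$, and $f(n)=0$ for $n<m_1$. For $n\ge m_k$ we have
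\[
\|f(n)-g_k(n)\|\le\sum_{l\ge k}2^{1-l}=2^{2-k}.
\]
Hence $f-f_L\to0$ on $L$ for every $L\in\cL$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:separable}}

A separable $C^*$-algebra has at most $2^{\aleph_0}$ closed ideals. So under CH every closed cover of $T$ has cofinality at most $\aleph_1$, and part (b) follows from Theorem \ref{thm:main}.

For any closed cover, the closure of a finite set lies in some $F^S$. So if each point has a neighbourhood inside the closure of a finite set, then every closed cover is compact-covering, and has the gluing property by Theorem \ref{thm:main}(a).

Suppose instead that some point $t$ has no such neighbourhood. Let $U$ be an open neighbourhood of $t$ that is contained in a compact set. We claim that $U$ contains an infinite sequence $(V_n)$ of pairwise disjoint nonempty open sets. Suppose not. Then each nonempty open subset of $U$ contains a nonempty irreducible open set, for otherwise repeated splitting would produce such a sequence. A maximal disjoint family of nonempty irreducible open subsets of $U$ is therefore finite, with union dense in $U$. The closure in $T$ of each of these sets corresponds to a prime ideal. Closed prime ideals of separable $C^*$-algebras are primitive \cite[Proposition 4.3.6]{Pedersen}, so each of these closures is the closure of a point. Thus $U$ lies in the closure of a finite set, which is a contradiction.

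We can now form the sets $F(L)$, for $L\subseteq\N$, from the sequence $(V_n)$. The countable cover $(F(\{n\}))_{n\in\N}$ is not compact-covering, so by Theorem \ref{thm:main}(c) it does not have the gluing property. This completes the proof of part (a). The cover $(F(L))_{L\in\cL_{\mathrm{sum}}}$ is not compact-covering either, but under $\OCA$ and $\MA$ it has the gluing property, by Lemmas \ref{lem:reduction} and \ref{lem:OCA}. This proves part (c).\hfill\qed

\section{Morita equivalences and the Picard group}\label{sec:Picard}

We close by extending the applications in \cite[Section 5]{Crisp-gluing} to compact-covering families. Let $A$ and $A'$ be $C^*$-algebras whose primitive ideal spaces are both identified with $T$. Let $\Eq(A',A,T)$ be the category of $A'$-$A$ equivalence bimodules whose Rieffel homeomorphism is the identity of $T$, with unitary bimodule isomorphisms as morphisms. Let $\Eq(A',A,\fF)$ be the corresponding category of gluing data: an object consists of bimodules $M_i\in\Eq(A'|_{F_i},A|_{F_i},F_i)$ and isomorphisms $\mu_{ij}:M_j|_{F_{ij}}\to M_i|_{F_{ij}}$ that satisfy the cocycle identity.

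\begin{corollary}\label{cor:Morita}
If $\fF$ is compact-covering, then restriction is an equivalence of categories $\Eq(A',A,T)\to\Eq(A',A,\fF)$.
\end{corollary}

\begin{proof}
Let $M$ be an object of $\Eq(A',A,\fF)$. Since the Rieffel homeomorphisms are trivial, the fibres of $M$ and their norms are the same whether we form them on the left or on the right. So there is a single space of sections, and by Remark \ref{rem:symmetric} the left and right versions of $\cG M$ coincide. By Theorem \ref{thm:main}(a) and its left-handed counterpart, $\cG M$ is both a right Hilbert $A$-module and a left Hilbert $A'$-module, and $(\cG M)|_{F_i}=M_i$. The two structures are compatible because they are so pointwise.

The closed span of the $A$-valued inner products is an ideal that maps onto each $A|_{F_i}$. It lies in no primitive ideal, and so equals $A$. The same holds for $A'$. If $J\subseteq A$ and $J'\subseteq A'$ are the primitive ideals labelled by $t\in T$, then $(\cG M)J$ and $J'(\cG M)$ both consist of the elements that vanish at $t$. So $\cG M$ belongs to $\Eq(A',A,T)$. Finally, morphisms act pointwise, and the natural isomorphisms in Lemma \ref{lem:criterion} are identity maps on fields, so all of these respect both module structures.
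\end{proof}

Recall that $\Pic_TA$ is the group of isomorphism classes in $\Eq(A,A,T)$ under the tensor product.

\begin{corollary}\label{cor:Picard}
Let $\fF$ be a compact-covering closed cover of $T$. Suppose that there are bimodules $N_i\in\Eq(A'|_{F_i},A|_{F_i},F_i)$ with $N_i|_{F_{ij}}\cong N_j|_{F_{ij}}$ for all $i,j\in I$. Then $\Pic_TA\cong\Pic_TA'$.
\end{corollary}

\begin{proof}
Choose isomorphisms $\nu_{ij}:N_j|_{F_{ij}}\to N_i|_{F_{ij}}$, and denote duals by a tilde. Following Raeburn, Crisp shows in the proof of \cite[Corollary 5.5]{Crisp-gluing} that
\[
(M_i,\mu_{ij})\mapsto\big(\widetilde N_i\otimes M_i\otimes N_i,\ \widetilde\nu_{ij}\otimes\mu_{ij}\otimes\nu_{ij}\big)
\]
is an equivalence $\Eq(A',A',\fF)\to\Eq(A,A,\fF)$ that respects tensor products up to isomorphism. The reason is that the $\nu_{ij}$ satisfy the cocycle identity up to a central unitary, which cancels against its adjoint coming from the $\widetilde\nu_{ij}$. That argument involves at most three members of $\fF$ at a time, and makes no use of local finiteness. Restriction also respects tensor products, so Corollary \ref{cor:Morita} identifies the groups of isomorphism classes in these two categories with $\Pic_TA'$ and $\Pic_TA$.
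\end{proof}

\begin{thebibliography}{vDKvM89}

\bibitem[Bar84]{Bartoszynski}
T.~Bartoszy\'nski, Additivity of measure implies additivity of category, \emph{Trans. Amer. Math. Soc.} 281 (1984), 209--213.

\bibitem[Ber20]{Bergfalk}
J.~Bergfalk, The first omega alephs: from simplices to trees of trees to higher walks, arXiv:2008.03386.

\bibitem[Cri17]{Crisp-descent}
T.~Crisp, Descent of Hilbert $C^*$-modules, arXiv:1710.07130.

\bibitem[Cri19]{Crisp-base}
T.~Crisp, Commutativity of the Haagerup tensor product and base change for operator modules, arXiv:1910.11774.

\bibitem[Cri20]{Crisp-gluing}
T.~Crisp, Gluing Hilbert $C^*$-modules over the primitive ideal space, arXiv:2006.04615.

\bibitem[Dix77]{Dixmier}
J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem[vDKvM89]{vDKvM}
E.~K. van Douwen, K.~Kunen, and J.~van Mill, There can be $C^*$-embedded dense proper subspaces in $\beta\omega-\omega$, \emph{Proc. Amer. Math. Soc.} 105 (1989), 462--470.

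\bibitem[DSV89]{DSV}
A.~Dow, P.~Simon, and J.~E. Vaughan, Strong homology and the proper forcing axiom, \emph{Proc. Amer. Math. Soc.} 106 (1989), 821--828.

\bibitem[Far00]{Farah}
I.~Farah, Analytic quotients: theory of liftings for quotients over analytic ideals on the integers, \emph{Mem. Amer. Math. Soc.} 148 (2000), no.~702.

\bibitem[MP88]{MP}
S.~Marde\v{s}i\'c and A.~V. Prasolov, Strong homology is not additive, \emph{Trans. Amer. Math. Soc.} 307 (1988), 725--744.

\bibitem[Mit72]{Mitchell}
B.~Mitchell, Rings with several objects, \emph{Adv. Math.} 8 (1972), 1--161.

\bibitem[Ped79]{Pedersen}
G.~K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, London, 1979.

\bibitem[Phi88]{Phillips}
N.~C. Phillips, Inverse limits of $C^*$-algebras, \emph{J. Operator Theory} 19 (1988), 159--195.

\bibitem[Rae81]{Raeburn}
I.~Raeburn, On the Picard group of a continuous trace $C^*$-algebra, \emph{Trans. Amer. Math. Soc.} 263 (1981), 183--205.

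\bibitem[RW98]{RW}
I.~Raeburn and D.~P. Williams, \emph{Morita equivalence and continuous-trace $C^*$-algebras}, Math. Surveys Monogr. 60, Amer. Math. Soc., 1998.

\bibitem[Tod89]{Todorcevic}
S.~Todorcevic, \emph{Partition problems in topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem[Vel92]{Velickovic}
B.~Veli\v{c}kovi\'c, Applications of the open coloring axiom, in \emph{Set theory of the continuum}, MSRI Publ. 26, Springer, 1992, 137--154.

\bibitem[VV21]{VV}
B.~Veli\v{c}kovi\'c and A.~Vignati, Non-vanishing higher derived limits, arXiv:2107.03787.

\bibitem[Vis05]{Vistoli}
A.~Vistoli, Grothendieck topologies, fibered categories and descent theory, in \emph{Fundamental algebraic geometry}, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 1--104.

\end{thebibliography}

\end{document}
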